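\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathcal P}}
\DeclareMathOperator{\vdm}{VDM}
\DeclareMathOperator{\ini}{in}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Pluripolarity of smooth manifolds]
{The pluripolarity of smooth manifolds in a Denjoy--Carleman class}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much smoothness forces a real $m$-dimensional manifold in
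$\CC^n$, $m<n$, to be pluripolar. For the class defined by the bounds
$(AL_j)^j$ on the derivatives of order $j$, with $L_j/j$ non-decreasing, the
necessary and sufficient condition is $\sum L_j^{-m/n}=\infty$. In particular,
all such manifolds of Gevrey class $G^s$ are pluripolar if and only if
$s\le n/m$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Diederich and Forn\ae ss \cite{DF} discovered that a $C^\infty$ curve in
$\CC^2$ need not be pluripolar: it may happen that no plurisubharmonic function
$u\not\equiv-\infty$ is equal to $-\infty$ on the curve. This is impossible for
a real-analytic curve, which lies locally in a complex curve. Coman, Levenberg
and Poletsky \cite{CLP} proved that it is also impossible for graphs of
quasianalytic functions, and even for graphs in certain non-quasianalytic
Gevrey classes. Extensions were given in \cite{Er,II1,II2}. These papers leave
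open the problem of finding the degree of smoothness at which pluripolarity is
lost. We solve this problem for manifolds of any real dimension $m$ in $\CC^n$,
where
\[
1\le m<n
\]
throughout. (For $m\ge n$ no smoothness can help, since $\RR^n$ is not
pluripolar.)

We start from the method by which Edigarian and Wiegerinck \cite[Section 2]{EW}
treat holomorphic functions with polar singularities. Such a function $f$ has
rational approximants $p_k/q_k$ of degree $k$ with
$\|f-p_k/q_k\|^{1/k}\to0$ on compact sets. The polynomials $q_k(z)w-p_k(z)$
are then superexponentially small on the graph, and a weighted sum of their
normalized logarithms is a plurisubharmonic function with poles on the graph.
Our first theorem rests on the fact that a much slower approximation, if it is
available in all degrees, still produces superexponentially small polynomials.

By a rational map of degree $\le t$ on $K\subset\CC^m$ we mean a map
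$(p_1/q,\dots,p_n/q)$, where $p_i,q$ are polynomials of degree $\le t$ and $q$
has no zeros in $K$. Vectors are measured in the maximum norm, and
$\|\cdot\|_K$ is the supremum over $K$.

\begin{theorem}\label{thm-app}
Let $\omega:[1,\infty)\to(0,\infty)$ be a non-decreasing function with
\begin{equation}\label{div}
\int_1^\infty\frac{\omega(t)}{t^{1+m/n}}\,dt=\infty.
\end{equation}
Let $K\subset\CC^m$ be compact and let $\gamma:K\to\CC^n$. Suppose that there
are a constant $C$ and rational maps $r_t$ of degree $\le t$ such that
\[
\|\gamma-r_t\|_K\le Ce^{-\omega(t)},\qquad t\ge1.
\]
Assume that either the maps $r_t$ are polynomial and $\omega(t)/t$ is
non-increasing, or $\omega(t)/t^b$ is non-increasing for some $b<1$.
Then $\gamma(K)$ is pluripolar.
\end{theorem}

Thus, for a function of one variable, rational approximation at the rate
$e^{-c\sqrt k}$ already makes the graph pluripolar in $\CC^2$.

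To pass from approximation to smoothness, let $\{L_j\}_{j\ge1}$ be a sequence
of positive numbers. As in \cite{CLP}, a $C^\infty$ map $\gamma$ on an open set
$U\subset\RR^m$ is said to be {\it of class $G\{L_j\}$\/} if for every compact
set $K\subset U$ there is a constant $A$ such that
\[
\|\partial^\beta\gamma\|_K\le(AL_j)^j,\qquad |\beta|=j\ge1.
\]
The choice $L_j=j^s$, $s\ge1$, gives the Gevrey class $G^s$. We shall assume
that $L_j/j$ is non-decreasing. This covers every Denjoy--Carleman class
$C\{M_j\}$ with $M_0=1$ and $M_j/j!$ logarithmically convex; take
$L_j=j(M_j/j!)^{1/j}$. The following was known about Gevrey classes.

\begin{theorem}[see \cite{CLP,Er}]\label{thm-old}
If $L_j=o(j^n)$, then the graph of any map of class $G\{L_j\}$ from the unit
circle to $\CC^{n-1}$ is pluripolar in $\CC^n$. If $s<n/m$, then any totally
real $m$-dimensional submanifold of $\CC^n$ of class $G^s$ is pluripolar.
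\end{theorem}

On the other side, the curve of \cite{DF} belongs to the class with $L_j=C^j$,
as is noted in \cite{CLP}. Eroshkin \cite{Er} remarks that the entropy estimate
behind his theorem is sharp, but we know of no earlier example of a
non-pluripolar submanifold of dimension $m<n$ in any class $G^s$.

Our main theorem closes this gap. We write $\DD$ for the unit disc, $\TT$ for
the unit circle, and
\[
\Gamma_f(K)=\{(z,f(z)):z\in K\}.
\]

\begin{theorem}\label{main-thm}
Let $1\le m<n$ and let $L_j/j$ be positive and non-decreasing. The following
statements are equivalent:
\begin{enumerate}
\item $\sum_{j=1}^\infty L_j^{-m/n}=\infty$;
\item $\gamma(U)$ is pluripolar for every open set $U\subset\RR^m$ and every
map $\gamma:U\to\CC^n$ of class $G\{L_j\}$;
\item $\Gamma_f(U)\subset\RR^n$ is pluripolar in $\CC^n$ for every open cube
$U\subset\RR^m$ and every map $f:U\to\RR^{n-m}$ of class $G\{L_j\}$;
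\item $\Gamma_f(\TT^m)$ is pluripolar for every continuous map
$f:\overline\DD^m\to\CC^{n-m}$ which is holomorphic in $\DD^m$ and for which
$f(e^{i\phi_1},\dots,e^{i\phi_m})$ is of class $G\{L_j\}$ on $\RR^m$.
\end{enumerate}
\end{theorem}

With the exponent $1$ in place of $m/n$, condition (1) would be the
Denjoy--Carleman criterion for quasianalyticity. For $L_j=j^s$ the theorem
reads as follows.

\begin{corollary}\label{cor-gev}
If $s\le n/m$, then every $m$-dimensional submanifold of $\CC^n$ of class $G^s$
is pluripolar. If $s>n/m$, then $\CC^n$ contains a totally real
$m$-dimensional torus of class $G^s$ which is not pluripolar.
\end{corollary}

For instance, all curves of class $G^2$ in $\CC^2$ are pluripolar, and this is
false in every larger Gevrey class. It also follows that the closure of the
graph of a holomorphic function on $\DD$ which is $C^\infty$ up to the boundary
need not be pluripolar (cf.~the question in \cite{II1}). An example continuous
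up to the boundary was given in \cite{LMP}.

Beyond the threshold, non-pluripolar graphs are in fact typical. For
$k\in\NN_0^m$ put $|k|=k_1+\dots+k_m$.

\begin{theorem}\label{thm-ran}
Let $\omega:[0,\infty)\to[0,\infty)$ be a non-decreasing function with
\begin{equation}\label{conv}
\int_1^\infty\frac{\omega(t)}{t^{1+m/n}}\,dt<\infty,\qquad
\sum_{k\in\NN_0^m}e^{-\omega(|k|)}<\infty.
\end{equation}
Let $\xi_k$, $k\in\NN_0^m$, be independent random vectors, uniformly
distributed on $\TT^{n-m}$, and let $g:\TT^m\to\CC^{n-m}$ be continuous. Put
\[
f(z)=g(z)+\sum_{k\in\NN_0^m}e^{-\omega(|k|)}\xi_kz^k.
\]
Then, almost surely, no non-empty relatively open subset of $\Gamma_f(\TT^m)$
is pluripolar.
\end{theorem}

The second condition in \eqref{conv} can always be achieved by adding
$(m+1)\log(1+t)$ to $\omega$. Hence condition \eqref{div} in
Theorem~\ref{thm-app} cannot be weakened.

Both directions are proved by studying which monomials occur in a Vandermonde
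determinant, regarded as a polynomial in the coefficients of the map. In
Section~\ref{sec2} every scale of approximation gives a linear inequality for
the exponents of these monomials. Adding the inequalities leads to the integral
\eqref{div}. In Section~\ref{sec3} we show that some monomial with small
exponents does occur. Since the determinant has integer coefficients, this can
be checked in characteristic two, where the degree of a polynomial can be
halved by extracting square roots.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pluripolarity and approximation}\label{sec2}

This section is devoted to Theorem~\ref{thm-app}. Its proof comes after a
criterion for pluripolarity and two lemmas.

Let $\PP_N$ be the space of polynomials in $x=(x_1,\dots,x_n)$ of degree $<N$
in each variable. Put $D=N^n$, and let $\chi_1,\dots,\chi_D$ be the monomials
in $\PP_N$. For a non-empty compact set $X\subset\CC^n$ define
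\begin{gather*}
\vdm_N(x^1,\dots,x^D)=\det\big(\chi_a(x^c)\big)_{1\le a,c\le D},\\
\delta_N(X)=\frac1{N^{n+1}}\log\max_{x^1,\dots,x^D\in X}
|\vdm_N(x^1,\dots,x^D)|.
\end{gather*}
In $\vdm_N$ and $\delta_N$ the index $N$ will always be a power of $2$. Since
$\log D!\le nN^n\log N$, we have
\begin{equation}\label{triv}
\delta_N(X)\le n+n\log r\qquad\text{if }X\subset r\overline\DD^n,\ r\ge1.
\end{equation}

The next proposition is a version of the theorem of Levenberg and Taylor
\cite{LT} that pluripolar compact sets are those of transfinite diameter zero.
We include a proof, because our spaces $\PP_N$ differ from the usual ones. Its
first half is the summation device used in \cite[Theorem 2.1]{EW}.

\begin{prop}\label{crit}
A non-empty compact set $X\subset\CC^n$ is pluripolar if and only if
$\delta_N(X)\to-\infty$ as $N\to\infty$.
\end{prop}

\begin{proof}
Suppose that $\delta_N(X)\to-\infty$. Given $\nu\ge1$, choose $N$ with
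$\delta_N(X)\le-n2^\nu$. Let $V_0=1$, and let $V_i$ be the maximum of
$|\det(\chi_a(x^c))_{a,c\le i}|$ over $x^1,\dots,x^i\in X$. As
$V_D\le e^{-n2^\nu ND}$, there is an $i$ such that
\[
V_{i-1}>0,\qquad V_i\le e^{-n2^\nu N}V_{i-1}.
\]
Fix points $x^1,\dots,x^{i-1}$ at which $V_{i-1}$ is attained. The quotient of
the determinants of orders $i$ and $i-1$, as a function of $x^i$, is a
polynomial $P\in\PP_N$ with $\|P\|_X\le e^{-n2^\nu N}$. Its coefficient at
$\chi_i$ is $1$, so $\|P\|_{\overline\DD^n}\ge1$. Put
\[
h_\nu=\frac1{nN}\log\frac{|P|}{\|P\|_{\overline\DD^n}}.
\]
Then $h_\nu(x)\le\log^+\|x\|$ on $\CC^n$, $h_\nu\le-2^\nu$ on $X$, and $h_\nu$
vanishes at some point of $\overline\DD^n$. At that point the Poisson kernel of
$2\DD^n$ is at least $3^{-n}$. Hence the mean of $h_\nu-\log2$ over $2\TT^n$ is
at least $-3^n\log2$. It follows that $u=\sum_\nu2^{-\nu}h_\nu$ is
plurisubharmonic on $\CC^n$, that $u\not\equiv-\infty$, and that $u=-\infty$
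on $X$.

Conversely, let $X\subset r\overline\DD^n$ be pluripolar, $r\ge1$, and let
$A>0$. The Siciak extremal function of $X$ is unbounded on $\DD^n$ (see
\cite[Sections 5.1, 5.2]{K}). This means that there are an integer $q\ge1$ and
a polynomial $Q$ of degree $\le q$ with
\[
\|Q\|_{\overline\DD^n}=1,\qquad\|Q\|_X\le e^{-Aq}.
\]
For a polynomial $G$ let $|G|_1$ and $|G|_2$ be the $\ell^1$ and $\ell^2$ norms
of its coefficients. The Mahler measure
$\mathsf M(G)=\exp\int_{\TT^n}\log|G|$ is multiplicative, and by \cite{M}
\[
2^{-(d_1+\dots+d_n)}|G|_1\le\mathsf M(G)\le|G|_2,
\]
where $d_i$ is the degree of $G$ in $x_i$. In particular
$\mathsf M(Q)\ge2^{-nq}$, and $\|P\|_X\le(2r)^{nN}|P|_2$ for all $P\in\PP_N$.

Let $N\ge2q$ and $s=\lfloor N/2q\rfloor$, so that $N/4\le qs\le N/2$. If
$P=Q^sG$ with $G\in\PP_{N/2}$, then $P\in\PP_N$ and $|G|_1\le2^{nN}|P|_2$.
Therefore
\[
\|P\|_X\le e^{-AN/4}(2r)^{nN}|P|_2.
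\]
These polynomials $P$ form a subspace of dimension $2^{-n}D$. Extend an
orthonormal basis of it to one of $\PP_N$. A unitary change of basis does not
alter $|\vdm_N|$, so on $X^D$
\[
|\vdm_N|\le D!\,(2r)^{nND}\exp(-2^{-n-2}AND).
\]
Thus $\limsup\delta_N(X)\le n\log2r-2^{-n-2}A$, and $A$ is arbitrary.
\end{proof}

The following lemma treats a single scale. Its proof uses the auxiliary
polynomials and determinants familiar from diophantine geometry,
cf.~\cite{BoP}.

\begin{lemma}\label{lem-scale}
Let $m/n<b\le1$ and $\theta=m/(nb)$. There are constants $c_1,C_1>0$, depending
only on $m,n,b$, with the following property. Let
$g_0,\dots,g_M:K\to\CC^n$ be rational maps with $\deg g_l\le2\cdot2^{l/b}$,
which are polynomial if $b=1$. Let $z^1,\dots,z^D\in K$ and write
\begin{equation}\label{defF}
F(y)=\vdm_N\Big(\sum_{l=0}^My_lg_l(z^1),\dots,\sum_{l=0}^My_lg_l(z^D)\Big)
=\sum_\nu F_\nu y^\nu,
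\end{equation}
where $y\in\CC^{M+1}$. If $F_\nu\ne0$, then
\begin{equation}\label{scale}
\sum_{l=0}^M\nu_l\min(2^l,2^j)\ge c_12^{(1-\theta)j}N^{n+1}
\end{equation}
for every integer $j\ge0$ such that $C_12^{\theta j}\le N$.
\end{lemma}

\begin{proof}
Put $g_l=0$ for $l>M$. Let $H_j$ be the space of functions on $K$ spanned by
the products
\[
\prod_{l<j}g_l^{\alpha_l},\qquad\alpha_l\in\NN_0^n,\quad
\sum_{l<j}2^l|\alpha_l|<2^j.
\]
If $b=1$, these are polynomials of degree $\le2\cdot2^j$. If $b<1$, let $q_l$
be the denominator of $g_l$. After multiplication by
$\prod_{l<j}q_l^{2^{j-l}}$ all the products become polynomials of degree at
most
\[
\sum_{l<j}2^{j-l}\cdot2\cdot2^{l/b}\le
2\cdot2^{j/b}\sum_{i=1}^\infty2^{-i(1/b-1)}.
\]
In both cases $\dim H_j\le C_02^{jm/b}=C_02^{\theta nj}$, where $C_0$ depends
only on $m,b$. Let $N_j$ be the least positive integer with
$N_j^n>2C_02^{\theta nj}$. Choose $C_1$ so that $2N_j\le C_12^{\theta j}$ for
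all $j$.

Fix $j$ and $y$. With a new variable $\tau$ put
\[
w_l=\min(2^l,2^j),\qquad\gamma_\tau=\sum_{l=0}^M\tau^{w_l}y_lg_l.
\]
Consider the polynomials
\[
Q(\tau,x)=\sum_{0\le i\le2^{j-1}}\tau^iQ_i(x),\qquad Q_i\in\PP_{N_j}.
\]
They form a space of dimension greater than $2^{j-1}N_j^n>2^j\dim H_j$. The
coefficients of $\tau^0,\dots,\tau^{2^j-1}$ in $Q(\tau,\gamma_\tau)$ belong to
$H_j$ and depend linearly on $Q$. So they all vanish for some $Q\ne0$. Divide
this $Q$ by the largest possible power of $\tau$; its exponent is at most
$2^{j-1}$. We obtain a polynomial $Q$ such that $Q(0,\cdot)\ne0$ and, for every
$z\in K$, the function $Q(\tau,\gamma_\tau(z))$ vanishes at $\tau=0$ to order
at least $2^{j-1}$.

Let $N\ge C_12^{\theta j}$ and $s=\lfloor N/2N_j\rfloor\ge N/4N_j$. Multiply
$Q^s$ by each of the $(N/2)^n$ monomials in $\PP_{N/2}$. The products belong to
$\PP_N$ for every $\tau$, and they are linearly independent for $\tau=0$. Add
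monomials to get a list $P_1,\dots,P_D$ which is a basis of $\PP_N$ for
$\tau=0$. Then
\[
\det\big(P_a(\tau,x^c)\big)=h(\tau)\vdm_N(x^1,\dots,x^D),
\]
where $h$ is a polynomial with $h(0)\ne0$. Substitute $x^c=\gamma_\tau(z^c)$.
Now $(N/2)^n$ rows on the left vanish to order at least $s2^{j-1}$. Hence
\[
F(\tau^{w_0}y_0,\dots,\tau^{w_M}y_M)=\sum_\nu F_\nu y^\nu\tau^{\sum\nu_lw_l}
\]
vanishes at $\tau=0$ to order at least
\[
(N/2)^ns2^{j-1}\ge\frac{2^{(1-\theta)j}N^{n+1}}{2^{n+2}C_1}.
\]
This holds for every $y$, which proves \eqref{scale}.
\end{proof}

In order to add the inequalities \eqref{scale} we use a standard decomposition
of concave functions.

\begin{lemma}\label{lem-conc}
Let $0<\theta<1$ and let $0<\lambda_l\le\lambda_{l+1}\le2\lambda_l$ for
$l\ge0$. For every $J\ge1$ there are $\beta_0,\dots,\beta_J\ge0$ such that
\begin{gather*}
\sum_{j=0}^J\beta_j\min(2^l,2^j)\le2\lambda_l,\qquad l\ge0,\\
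\sum_{j=0}^J\beta_j2^{(1-\theta)j}\ge c_2\sum_{l=0}^J2^{-\theta l}\lambda_l,
\end{gather*}
where $c_2>0$ depends only on $\theta$.
\end{lemma}

\begin{proof}
The function $\psi(t)=\inf_{i\ge0}\lambda_i(1+2^{-i}t)$, $t\ge0$, is
non-negative, non-decreasing and concave. Since
$\lambda_l\le\lambda_i\max(1,2^{l-i})$, we have
$\lambda_l\le\psi(2^l)\le2\lambda_l$. Put $\sigma_0=\psi(1)$,
$\sigma_{J+1}=0$, and
\[
\sigma_j=\frac{\psi(2^j)-\psi(2^{j-1})}{2^{j-1}},\qquad1\le j\le J.
\]
Then $\beta_j=\sigma_j-\sigma_{j+1}\ge0$. The function
$\sum_j\beta_j\min(t,2^j)$ has slope $\sigma_0$ on $[0,1]$, slope $\sigma_j$ on
$[2^{j-1},2^j]$ for $1\le j\le J$, and is constant for $t\ge2^J$. Therefore
\[
\sum_{j=0}^J\beta_j\min(2^l,2^j)=\psi\big(2^{\min(l,J)}\big).
\]
This gives the first inequality. For the second, multiply by $2^{-\theta l}$,
sum over $l\le J$, and use
$\sum_{l\ge0}2^{-\theta l}\min(2^l,2^j)\le c_2^{-1}2^{(1-\theta)j}$.
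\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-app}]
In the polynomial case put $b=1$. In the other case we may increase $b$ so that
$m/n<b<1$. Let $\theta=m/(nb)$ and $\lambda_l=\omega(2^{l/b})$, $l\ge0$. Then
$\lambda_l\le\lambda_{l+1}\le2\lambda_l$, and by \eqref{div}
\[
\Lambda_J:=\sum_{l=0}^J2^{-\theta l}\lambda_l\to\infty,\qquad J\to\infty.
\]
In particular $\lambda_l\to\infty$, so $\gamma$ is continuous and $\gamma(K)$
is compact.

For $l\ge0$ let $l'$ be the least index with
$\lfloor\lambda_{l'}\rfloor=\lfloor\lambda_l\rfloor$, and let $R_l$ be the map
$r_t$ with $t=2^{l'/b}$. Then $\|\gamma-R_l\|_K\le Ce^{1-\lambda_l}$. Put
$g_0=R_0$ and $g_l=R_l-R_{l-1}$. We have $\deg g_l\le2\cdot2^{l/b}$ and
\[
\|g_l\|_K\le2Ce^{1-\lambda_l/2},\qquad l\ge1.
\]
The integers $\lfloor\lambda_l\rfloor$ for which $g_l\ne0$ are distinct. Hence
\[
S:=1+\sum_{l=0}^\infty e^{\lambda_l/4}\|g_l\|_K<\infty.
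\]

Fix $J$, let $N\ge C_12^{\theta J}$, and take any $M$ and any
$z^1,\dots,z^D\in K$. Define $F$ by \eqref{defF}. Multiplying \eqref{scale} by
the numbers $\beta_j$ of Lemma~\ref{lem-conc} and summing over $j\le J$, we get
\[
\sum_l\nu_l\lambda_l\ge\tfrac12c_1c_2\Lambda_JN^{n+1}
\qquad\text{whenever }F_\nu\ne0.
\]
The expression $\sum_\nu|F_\nu|\exp(\frac14\sum_l\nu_l\lambda_l)$ defines a
submultiplicative norm on polynomials in $y$. Every coordinate of
$\sum_ly_lg_l(z^c)$ has norm at most $S$, so $F$ has norm at most
$D!\,S^{nND}$. Consequently
\[
\big|\vdm_N\big(R_M(z^1),\dots,R_M(z^D)\big)\big|\le\sum_\nu|F_\nu|
\le D!\,S^{nND}e^{-c_1c_2\Lambda_JN^{n+1}/8}.
\]
Letting $M\to\infty$ we find
\[
\delta_N(\gamma(K))\le n+n\log S-\tfrac18c_1c_2\Lambda_J,
\qquad N\ge C_12^{\theta J}.
\]
So $\delta_N(\gamma(K))\to-\infty$, and Proposition~\ref{crit} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
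\section{Results from algebra and pluripotential theory}\label{sec3}

We now need lower bounds for $\delta_N$. In \ref{ss31} we prove such a bound
over a ring of characteristic two. In \ref{ss32} we carry it over to $\CC$, at
first for a map depending on $N$, and then for a random map. From now on
$p=n-m$ and $x=(z,w)$, where $z=(z_1,\dots,z_m)$ and $w=(w_1,\dots,w_p)$.

\subsection{Algebra}\label{ss31}

Let $\FF$ be an algebraically closed field of characteristic two. Let $R$ be
the ring of finite formal sums $\sum c_a\tau^a$ with $c_a\in\FF$ and real
exponents $a\ge0$. It is an integral domain, and each of its elements is a
square:
\[
\sum c_a\tau^a=\Big(\sum\sqrt{c_a}\,\tau^{a/2}\Big)^2.
\]
Let $G\ne0$ be a polynomial over $R$ in any number of variables. We denote by
$v(G)$ the least exponent of $\tau$ that occurs in $G$, and by $\ini G$ the
coefficient of $\tau^{v(G)}$, which is a non-zero polynomial over $\FF$. We put
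$v(0)=\infty$. Then
\[
v(GH)=v(G)+v(H),\qquad v(G+H)\ge\min(v(G),v(H)).
\]
The number $v(G)$ does not decrease if we differentiate $G$ with respect to one
of its variables, or set some of them equal to $0$. We write $\PP_N(R)$ for the
free $R$-module of polynomials in $x$ of degree $<N$ in each variable.

The first lemma doubles the degree, at the price of thickening a graph to a
tube. The decomposition \eqref{frob} is the one used to define Frobenius roots
of ideals, see \cite{BMS}. The estimate \eqref{markov} plays the role of
Markov's inequality; for the influence of that inequality on extremal functions
in $\CC^n$ see \cite{BP}. No result of these papers is needed here.

\begin{lemma}\label{lem-frob}
Let $f\in R[z]^p$ and $b,\lambda\ge0$. Suppose that
\[
v\big(P(z,f(z))\big)\le v(P)+b,\qquad P\in\PP_N(R).
\]
Then, with new variables $u=(u_1,\dots,u_p)$,
\[
v\big(P(z,f(z)+\tau^\lambda u)\big)\le v(P)+2b+n\lambda,
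\qquad P\in\PP_{2N}(R).
\]
\end{lemma}

\begin{proof}
Let $T:R[z,w]\to R[z,u]$ be the homomorphism $TG=G(z,f(z)+\tau^\lambda u)$. By
the chain rule
\[
\partial_{u_i}TG=\tau^\lambda T\partial_{w_i}G,\qquad
\partial_{z_j}TG=T\partial_{z_j}G+
\sum_{i=1}^p(\partial_{z_j}f_i)\,T\partial_{w_i}G.
\]
Hence, for every $G$,
\begin{equation}\label{markov}
v(T\partial_{x_i}G)\ge v(TG)-\lambda,\qquad i=1,\dots,n.
\end{equation}

Take $P\in\PP_{2N}(R)$, $P\ne0$. Group its monomials according to the parities
of their exponents, and take square roots of the coefficients. This gives
\begin{equation}\label{frob}
P=\sum_{\alpha\in\{0,1\}^n}x^\alpha P_\alpha^2,\qquad P_\alpha\in\PP_N(R).
\end{equation}
Fix an $\alpha$ with $2v(P_\alpha)=v(P)$. The derivatives of a square are zero.
The operator $\partial_{x_i}$ sends $1,x_i$ to $0,1$, and the operator
$1+x_i\partial_{x_i}$ sends $1,x_i$ to $1,0$. Therefore
\[
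P_\alpha^2=\prod_{i:\,\alpha_i=1}\partial_{x_i}
\prod_{i:\,\alpha_i=0}(1+x_i\partial_{x_i})\,P.
\]
By \eqref{markov} and $v(Tx_i)\ge0$, each of these $n$ operators lowers
$v(T\,\cdot\,)$ by at most $\lambda$. So $2v(TP_\alpha)\ge v(TP)-n\lambda$. On
the other hand, setting $u=0$ we get
\[
v(TP_\alpha)\le v\big(P_\alpha(z,f(z))\big)\le v(P_\alpha)+b.
\]
Together these give $v(TP)\le v(P)+2b+n\lambda$.
\end{proof}

The second lemma lets us return from the tube to a graph without any loss.

\begin{lemma}\label{lem-gen}
Let $H\subset\FF[z,u]$ and $E\subset\FF[z]$ be linear subspaces with
$\dim H\le\dim E<\infty$. Then there is a $g\in E^p$ such that $G(z,g(z))\ne0$
for all $G\in H\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $G_1,\dots,G_d$ be a basis of $H$, and let $E_1,\dots,E_d\in E$ be linearly
independent. By linear independence, $\det(G_a(z^c,u^c))$ and $\det(E_a(z^c))$
are non-zero polynomials in $z^1,u^1,\dots,z^d,u^d$. As $\FF$ is infinite, we
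can choose points $(z^c,u^c)\in\FF^n$ at which neither vanishes. Because of the
second determinant there is a $g\in E^p$ with $g(z^c)=u^c$ for all $c$. Because
of the first, no $G\in H\setminus\{0\}$ vanishes at all these points.
\end{proof}

Put
\[
d_l=m2^{ln/m},\qquad l\ge1.
\]
There are at least $2^{ln}$ monomials in $z$ of degree $\le d_l$.

\begin{theorem}\label{thm-zero}
Let $\lambda_1,\lambda_2,\ldots\ge0$. There are $g_l\in\FF[z]^p$ of degree
$\le d_l$ such that the maps $f^{(l)}=\sum_{i=1}^l\tau^{\lambda_i}g_i$ satisfy
\begin{equation}\label{zero}
v\big(P(z,f^{(l)}(z))\big)\le v(P)+b_l,\qquad P\in\PP_{2^l}(R),\ l\ge0,
\end{equation}
where $b_l=n2^l\sum_{i=1}^l2^{-i}\lambda_i$. Moreover, if $N=2^l$, $D=N^n$, and
$z^1,\dots,z^D$ are independent $m$-tuples of variables, then
\begin{equation}\label{zerodet}
v\Big(\vdm_N\big((z^1,f^{(l)}(z^1)),\dots,(z^D,f^{(l)}(z^D))\big)\Big)\le Db_l.
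\end{equation}
\end{theorem}

\begin{proof}
For $l=0$ the polynomial $P$ is constant and \eqref{zero} is trivial. Assume
\eqref{zero} for $l-1$, and put $TP=P(z,f^{(l-1)}(z)+\tau^{\lambda_l}u)$. Since
$b_l=2b_{l-1}+n\lambda_l$, Lemma~\ref{lem-frob} gives
\[
v(TP)\le v(P)+b_l,\qquad P\in\PP_{2^l}(R).
\]
Let $H\subset\FF[z,u]$ be the span of the polynomials $\ini TP$ with
$P\in\PP_{2^l}(R)\setminus\{0\}$. Any $2^{ln}+1$ non-zero elements $P_i$ of
$\PP_{2^l}(R)$ satisfy a non-trivial relation $\sum c_iP_i=0$ over $R$. The
terms of lowest order in $\tau$ in $\sum c_iTP_i=0$ yield a non-trivial
relation over $\FF$ among the $\ini TP_i$. Hence $\dim H\le2^{ln}$.

By Lemma~\ref{lem-gen} there is a $g_l\in\FF[z]^p$ of degree $\le d_l$ such
that $(\ini TP)(z,g_l(z))\ne0$ for all non-zero $P\in\PP_{2^l}(R)$. As
$P(z,f^{(l)}(z))=(TP)(z,g_l(z))$, this means that $v(P(z,f^{(l)}(z)))=v(TP)$.
So \eqref{zero} holds for $l$.

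To prove \eqref{zerodet}, write $f=f^{(l)}$, $\Delta_0=1$, and
\[
\Delta_i=\det\big(\chi_a(z^c,f(z^c))\big)_{a,c\le i}.
\]
Suppose that $v(\Delta_{i-1})\le(i-1)b_l$. Expansion along the last column
gives
\[
\Delta_i=\sum_{a\le i}A_a(z^1,\dots,z^{i-1})\,\chi_a(z^i,f(z^i)),
\qquad A_i=\Delta_{i-1}.
\]
Choose a monomial in $z^1,\dots,z^{i-1}$ whose coefficient in $\Delta_{i-1}$
has order $v(\Delta_{i-1})$. Let $c_a\in R$ be its coefficient in $A_a$, and
put $P=\sum c_a\chi_a$. Then $v(P)\le v(\Delta_{i-1})$, and the coefficient of
the same monomial in $\Delta_i$ is $P(z^i,f(z^i))$. By \eqref{zero},
$v(\Delta_i)\le ib_l$. For $i=D$ this is \eqref{zerodet}.
\end{proof}

\subsection{Pluripotential theory}\label{ss32}

We treat two cases at the same time. In each of them $K=I^m$, and $B_k$,
$k\in\NN_0^m$, are polynomials in $z$:
\begin{enumerate}
\item[(T)] $I=\TT$ and $B_k(z)=z^k$;
\item[(R)] $I=[-2,2]$ and $B_k(z)=T_{k_1}(z_1)\cdots T_{k_m}(z_m)$, where
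$T_0=1$ and $T_j(2\cos\phi)=2\cos j\phi$ for $j\ge1$.
\end{enumerate}
The Chebyshev polynomials $T_j$, so normalized, are monic and have integer
coefficients. Thus in both cases $\{B_k:|k|\le t\}$ is a $\ZZ$-basis of the
polynomials of degree $\le t$ in $\ZZ[z]$. Also $\|B_k\|_K\le2^m$.

A monic polynomial in one variable has norm at least $1$ on $I$. Taking leading
coefficients in one variable after another, we see that
\begin{equation}\label{integer}
\|W\|_{I^q}\ge1\qquad\text{for every }W\in\ZZ[t_1,\dots,t_q]\setminus\{0\}.
\end{equation}

\begin{prop}\label{prop-lift}
Let $\Omega:[0,\infty)\to[0,\infty)$ be a non-decreasing function with
$\int_1^\infty\Omega(t)t^{-1-m/n}dt<\infty$. There is a constant $B$ such that
for every $N=2^l$, $l\ge1$, some finite sum $f=\sum a_kB_k$, $a_k\in\CC^p$,
satisfies
\[
\|a_k\|\le e^{-\Omega(|k|)},\qquad\delta_N\big(\Gamma_f(K)\big)\ge-B.
\]
\end{prop}

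\begin{proof}
Apply Theorem~\ref{thm-zero} with $\lambda_i=\Omega(d_i)$. The integral
condition gives
\[
B:=n\sum_{i=1}^\infty2^{-i}\Omega(m2^{in/m})<\infty,
\]
and $Db_l\le BN^{n+1}$. Reduce the $B_k$ modulo $2$ and write
$f^{(l)}=\sum_{|k|\le d_l}a^*_kB_k$ with
$a_k^*=(a^*_{k,1},\dots,a^*_{k,p})\in R^p$. Only the terms
$\tau^{\lambda_i}g_i$ with $d_i\ge|k|$ contribute to $a_k^*$. Hence
\begin{equation}\label{order}
v(a^*_{k,j})\ge\Omega(|k|).
\end{equation}

Now let $a=(a_{k,j})$, $|k|\le d_l$, $1\le j\le p$, be indeterminates. Evaluate
$\vdm_N$ at the points $\big(z^c,\sum_ka_kB_k(z^c)\big)$, $c=1,\dots,D$. The
result has the form
\[
W(z^1,\dots,z^D;a)=\sum_\nu W_\nu(z^1,\dots,z^D)\,a^\nu,
\]
where the polynomials $W_\nu$ have integer coefficients. If we reduce $W$
modulo $2$ and substitute $a=a^*$, we get the determinant in \eqref{zerodet}.
So at least one term of the sum then has order at most $BN^{n+1}$. By
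\eqref{order} its exponent $\nu$ satisfies
\[
W_\nu\ne0,\qquad\sum_{k,j}\nu_{k,j}\,\Omega(|k|)\le BN^{n+1}.
\]
By \eqref{integer} there are $z^1,\dots,z^D\in K$ with
$|W_\nu(z^1,\dots,z^D)|\ge1$. Cauchy's inequality now provides complex numbers
$a_{k,j}$ of modulus $e^{-\Omega(|k|)}$ such that
$|W(z^1,\dots,z^D;a)|\ge e^{-BN^{n+1}}$.
\end{proof}

Let $\omega$ be as in Theorem~\ref{thm-ran}. For a sequence $\eta=(\eta_k)$ in
$\overline\DD^p$ put
\[
f_\eta=\sum_{k\in\NN_0^m}e^{-\omega(|k|)}\eta_kB_k.
\]
The series converges uniformly on $K$. As before, $\xi=(\xi_k)$ denotes a
sequence of independent vectors, uniformly distributed on $\TT^p$, and $\EE$
denotes expectation. Put
\[
\rho_k=(2+|k|)^{-m-1}.
\]

\begin{prop}\label{prop-ran}
Let $K'\subset K$ be compact and non-empty, and let $B\ge0$. Suppose that for
infinitely many $N$ there is a sequence $\eta$, which may depend on $N$, with
\[
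\|\eta_k\|\le\rho_k,\qquad\delta_N\big(\Gamma_{f_\eta}(K')\big)\ge-B.
\]
Let $g:K'\to\CC^p$ be continuous and let $\sigma\in\{0,1\}$. Then, almost
surely, the graph of $g+f_\xi+\sigma f_{\bar\xi}$ over $K'$ is not pluripolar.
\end{prop}

\begin{proof}
For a continuous map $f:K'\to\CC^p$ put $u_N(f)=\delta_N(\Gamma_f(K'))$. The
function $e^{u_N}$ is continuous in the uniform norm. On every
finite-dimensional complex affine space of maps, $u_N$ is an upper
semicontinuous supremum of plurisubharmonic functions, so it is
plurisubharmonic or identically $-\infty$. Multiplying $f$ by $\zeta\in\TT$
multiplies the rows of the determinant by powers of $\zeta$. Hence
$u_N(\zeta f)=u_N(f)$. All the maps used below are uniformly bounded, so by
\eqref{triv} they satisfy $u_N\le C$ with $C$ independent of $N$.

Fix $N$ and $\eta$ as in the hypothesis. Let $\xi^{(t)}$ be the sequence equal
to $\xi$ for $|k|\le t$ and to $\eta$ for $|k|>t$. In the finitely many
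variables with $|k|\le t$, the Poisson kernel of the unit polydisc at $\eta$ is
at least
\[
c_0=\prod_{k\in\NN_0^m}\Big(\frac{1-\rho_k}{1+\rho_k}\Big)^p>0.
\]
Since $C-u_N$ is non-negative and plurisuperharmonic,
\[
C+B\ge C-u_N(f_\eta)\ge c_0\,\EE\big[C-u_N(f_{\xi^{(t)}})\big].
\]
Letting $t\to\infty$ and using Fatou's lemma, we obtain
\begin{equation}\label{mean}
\EE\big[C-u_N(f_\xi)\big]\le(C+B)/c_0.
\end{equation}

Put $h_\xi=g+f_\xi+\sigma f_{\bar\xi}$. The function
\[
\zeta\mapsto u_N(f_\xi+\zeta g+\sigma\zeta^2f_{\bar\xi})
\]
is subharmonic or identically $-\infty$. It equals $u_N(f_\xi)$ at $0$, and it
equals $u_N(h_{\bar\zeta\xi})$ for $\zeta\in\TT$. The sequences $\bar\zeta\xi$
and $\xi$ have the same distribution. So the sub-mean value inequality shows
that \eqref{mean} remains true with $h_\xi$ in place of $f_\xi$.

Finally, apply Fatou's lemma along the given sequence of $N$. Almost surely
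$\liminf_N[C-u_N(h_\xi)]<\infty$, that is, $u_N(h_\xi)$ does not tend to
$-\infty$. By Proposition~\ref{crit} the graph is not pluripolar.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}

We keep the notation of \ref{ss32}. All our non-pluripolar manifolds come from
the following statement.

\begin{prop}\label{prop-both}
Let $\omega$ be as in Theorem~\ref{thm-ran} and let $\sigma\in\{0,1\}$. In both
cases {\rm(T)} and {\rm(R)}, the graph of $f_\xi+\sigma f_{\bar\xi}$ over $K$
is almost surely not pluripolar.
\end{prop}

\begin{proof}
Put
\begin{equation}\label{Omega}
\Omega(t)=\omega(t)+(m+1)\log(2+t),
\end{equation}
so that $e^{-\Omega(|k|)}=\rho_ke^{-\omega(|k|)}$. By
Proposition~\ref{prop-lift}, the hypothesis of Proposition~\ref{prop-ran} holds
for $K'=K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ran}]
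We are in case (T). The function \eqref{Omega} also satisfies \eqref{conv}.
Applying Proposition~\ref{prop-both} to it, we find a sequence $\eta$ with
$\|\eta_k\|\le\rho_k$ such that $\Gamma_{f_\eta}(\TT^m)$ is not pluripolar.

Let $K'\subset\TT^m$ be a compact set with non-empty interior in $\TT^m$.
Finitely many rotations of $K'$ cover $\TT^m$. So $\Gamma_{f_\eta}(\zeta K')$
is not pluripolar for some $\zeta\in\TT^m$. Put $\eta_k'=\zeta^k\eta_k$. Then
$f_{\eta'}(z)=f_\eta(\zeta z)$, and hence $\Gamma_{f_{\eta'}}(K')$ is not
pluripolar. By Proposition~\ref{crit}, the hypothesis of
Proposition~\ref{prop-ran} holds for $K'$. Therefore $\Gamma_{g+f_\xi}(K')$ is
almost surely not pluripolar. It remains to apply this to a countable family of
sets $K'$ such that every non-empty open subset of $\TT^m$ contains one of
them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Put $\kappa=m/n$. After multiplying $L_j$ by a constant we may assume that
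$L_1=1$, so that $L_j\ge j$. Clearly (2) implies (3) and (4).

\medskip

$(1)\implies(2)$. Let $\ell$ be a continuous non-decreasing function on
$[0,\infty)$ with $\ell=1$ on $[0,1]$ and $\ell(j)=L_j/j$. Let $\omega$ be the
inverse of the function $s\mapsto s\ell(s)$. Then $\omega$ is increasing,
$\omega(t)/t$ is non-increasing, and $\omega(t)\le t$. Moreover, $L_j\le t$ if
and only if $j\le\omega(t)$. Hence
\[
\kappa\int_1^\infty\frac{\lfloor\omega(t)\rfloor}{t^{1+\kappa}}\,dt
=\sum_{j=1}^\infty L_j^{-\kappa}=\infty.
\]

The set $U$ is a countable union of closed cubes, and a countable union of
pluripolar sets is pluripolar. After an affine change of variables it is
therefore enough to consider $\gamma(K)$, where $K=[-2,2]^m\subset U$.

For a smooth function $G$ on $[-2,2]$ the coefficient of $T_k$ in the Chebyshev
expansion is
\[
a_k(G)=\frac1\pi\int_0^\pi G(2\cos\phi)\cos k\phi\,d\phi.
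\]
Integration by parts gives $a_k(G)=\frac1k(a_{k-1}(G')-a_{k+1}(G'))$ for
$k\ge1$. By iteration, $|a_k(G)|\le(4/k)^j\|G^{(j)}\|_{[-2,2]}$ for
$1\le j\le k/2$. Let $\sum a_kB_k$ be the expansion of $\gamma$ on $K$ in the
basis (R). Using the last estimate in a variable with $k_i\ge|k|/m$, we get,
with some $A\ge1$,
\[
\|a_k\|\le\Big(\frac{4mAL_j}{|k|}\Big)^j,\qquad1\le j\le\frac{|k|}{2m}.
\]
Put $c=1/(4emA)$ and let $|k|$ be large. The choice
$j=\lfloor\omega(c|k|)\rfloor$ gives
\[
\|a_k\|\le e^{1-\omega(c|k|)}\le e^{1-c\omega(|k|)},
\]
and the choice $j=2m+2$ gives $\|a_k\|=O(|k|^{-2m-2})$. Taking the geometric
mean, we obtain
\[
\|a_k\|\le C(1+|k|)^{-m-1}e^{-c\omega(|k|)/2}.
\]
So the expansion converges uniformly to $\gamma$, and
\[
\Big\|\gamma-\sum_{|k|\le t}a_kB_k\Big\|_K\le C'e^{-c\omega(t)/2}.
\]
By Theorem~\ref{thm-app}, applied to $c\omega/2$, the set $\gamma(K)$ is
pluripolar.

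\medskip

$(3)\implies(1)$ and $(4)\implies(1)$. Suppose that
$\sum L_j^{-\kappa}<\infty$, and now put
\[
\omega(t)=\sum_{j=1}^\infty\log^+\frac t{L_j}+(m+1)\log(1+t).
\]
Since $\int_1^\infty\log^+(t/L)\,t^{-1-\kappa}dt=\kappa^{-2}L^{-\kappa}$ for
$L\ge1$, this function satisfies \eqref{conv}. The sequence $L_j$ is
increasing, so
\[
\Big(\frac t{L_j}\Big)^j\le\prod_{i=1}^j\max\Big(1,\frac t{L_i}\Big)
\le\frac{e^{\omega(t)}}{(1+t)^{m+1}}.
\]
Therefore
\begin{equation}\label{moments}
\sum_{k\in\NN_0^m}|k|^je^{-\omega(|k|)}\le CL_j^j,\qquad j\ge1.
\end{equation}

In case (T) every map $f_\xi$ is continuous on $\overline\DD^m$ and holomorphic
in $\DD^m$. By \eqref{moments} its boundary values are of class $G\{L_j\}$.
Proposition~\ref{prop-both} with $\sigma=0$ shows that (4) fails.

In case (R) the map $f=f_\xi+f_{\bar\xi}$ takes values in $\RR^p$. Let us check
that it is of class $G\{L_j\}$ on $U=(-2,2)^m$. Let $I'\subset(-2,2)$ be a
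compact interval. The function $\arccos(\zeta/2)$ is holomorphic near $I'$ and
real on $I'$. So there are $r,C''>0$ such that
\[
|T_k(\zeta)|\le2e^{C''k|\zeta-t|},\qquad t\in I',\ |\zeta-t|\le r.
\]
For $1\le j\le k$, Cauchy's inequality on the circle of radius $rj/k$ gives
$\|T_k^{(j)}\|_{I'}\le2(A'k)^j$ with $A'=e^{C''r}/r$. For $j>k$ the derivative
is zero. Hence $|\partial^\beta B_k|\le2^m(A'|k|)^{|\beta|}$ on $(I')^m$ for
$|\beta|\ge1$, and \eqref{moments} gives the required bounds for $f$.

By Proposition~\ref{prop-both} with $\sigma=1$, we can choose $\xi$ so that
$\Gamma_f(\overline U)$ is not pluripolar. The part of this graph over
$\partial U$ lies in the hyperplanes $\{z_i=\pm2\}$. Thus $\Gamma_f(U)$ is not
pluripolar, and (3) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-gev}]
The series $\sum j^{-sm/n}$ diverges exactly when $s\le n/m$. In that case
apply statement (2) of Theorem~\ref{main-thm} to countably many local
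parametrizations. If $s>n/m$, then statement (4) fails, and the graph of a
smooth map over $\TT^m$ is a totally real torus.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}

The criteria distinguish between classes that differ only by logarithmic
factors.

\begin{example}
Let $L_j=j^{n/m}\log^a(j+1)$, $a\ge0$. By Theorem~\ref{main-thm}, all
$m$-dimensional submanifolds of $\CC^n$ of class $G\{L_j\}$ are pluripolar if
and only if $a\le n/m$. Taking $a>n/m$, we get a single non-pluripolar torus
which is of class $G^s$ for every $s>n/m$.
\end{example}

In the remaining examples $m=1$ and $n=2$. For $a>0$ put
\[
\omega_a(t)=\frac{\sqrt t}{\log^a(t+e^{2a})},\qquad t\ge0.
\]
This function is increasing, $\omega_a(t)/\sqrt t$ is decreasing, and
$\sum_ke^{-c\omega_a(k)}<\infty$ for every $c>0$. Condition \eqref{div} holds
exactly when $a\le1$.

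\begin{example}
Let
\[
f(z)=\sum_{k=0}^\infty e^{-\omega_a(k)}\xi_kz^k,\qquad|\xi_k|=1.
\]
The function $f$ is holomorphic in $\DD$ and $C^\infty$ on $\overline\DD$. Its
Taylor polynomial of degree $\le t$ approximates it on $\overline\DD$ with
error $O(e^{-\omega_a(t)/2})$. If $a\le1$, then by Theorem~\ref{thm-app} the
set $\Gamma_f(\overline\DD)$ is pluripolar for every choice of the $\xi_k$. If
$a>1$, then by Theorem~\ref{thm-ran}, for almost every choice, there is no arc
of $\TT$ over which the graph is pluripolar.
\end{example}

The last example concerns series of the type studied in \cite[Section 5]{EW}.
Here the poles may be dense in the plane, so the sum need not be holomorphic
anywhere.

\begin{example}
Let $\{a_j\}_{j=1}^\infty$ be an arbitrary sequence in $\CC$, and let
\[
f(z)=\sum_{j=1}^\infty\frac{c_j}{z-a_j},\qquad|c_j|\le e^{-3\omega_1(j)}.
\]
For $\nu\ge1$ put
\[
K_\nu=\{z\in\CC:|z|\le\nu,\ |z-a_j|\ge\nu^{-1}e^{-\omega_1(j)}
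\text{ for all }j\}.
\]
The complement of $E=\bigcup_\nu K_\nu$ has Hausdorff dimension zero, because
$\sum_je^{-c\omega_1(j)}<\infty$ for every $c>0$. Let $f_t$ be the sum of the
terms with $j\le t-1$. Then $(z,f_t(z))$ is a rational map of degree $\le t$ on
$K_\nu$, and
\[
\|f-f_t\|_{K_\nu}\le\nu\sum_{j>t-1}e^{-2\omega_1(j)}\le C_\nu e^{-\omega_1(t)}.
\]
By the rational case of Theorem~\ref{thm-app} every $\Gamma_f(K_\nu)$ is
pluripolar. Hence $\Gamma_f(E)$ is pluripolar in $\CC^2$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
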